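\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\SC}{sc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp bound for the number of real zeros]{A sharp distribution-free bound for the expected number of real zeros of a random polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

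\begin{abstract}
Consider the polynomial $\xi_1+\xi_2x+\ldots+\xi_nx^{n-1}$ with independent identically distributed symmetric coefficients, and let $Z_n$ be the number of its non-zero real roots. We prove that
$$
\sup \E Z_n = 2\log n+O(1),
$$
where the supremum runs over all symmetric distributions. A bound of order $\log n$ was conjectured by Shepp and proved by S\"oze with an unspecified constant. The value $2$ is attained along a subsequence by a single distribution. For the negative roots we obtain the sharp bound $\log n+O(1)$ for arbitrary exchangeable coefficients, with no symmetry assumption. In that generality we also show that $\E Z_n\leq 3\log n+O(1)$. The proofs group the coefficients into blocks and place the blocks at uniformly distributed random times. This reduces the problem to an inequality for hyperplane sections of the cube.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:main}

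\subsection{Introduction}
Let $\xi_1,\ldots,\xi_n$, $n\geq 2$, be real random variables, and put
$$
P(x):=\xi_1+\xi_2x+\ldots+\xi_nx^{n-1}.
$$
Write $Z_n^+$ and $Z_n^-$ for the numbers of positive and negative zeros of $P$, counted with multiplicities, and let $Z_n:=Z_n^++Z_n^-$. All three numbers are set to $0$ if $P\equiv0$. For independent standard normal coefficients, Kac~\cite{Kac} showed that
\begin{equation}\label{eq:kac}
\E Z_n\sim \frac2\pi\log n,\quad n\to\infty.
\end{equation}
The same holds for random signs~\cite{EO} and for all centered laws in the domain of attraction of the normal law~\cite{IM}. However, \eqref{eq:kac} is not distribution-free. Logan and Shepp~\cite{LS} found that $\E Z_n\sim c_\alpha\log n$ for symmetric $\alpha$-stable coefficients, with $c_\alpha\to1$ as $\alpha\to0$.

Shepp conjectured that $\log n$ is the correct order for every non-degenerate distribution of i.i.d.\ coefficients. The lower bound in this conjecture fails: Zaporozhets~\cite{Zap} constructed a law for which $\E Z_n$ stays bounded, and the least possible number of real zeros was then studied by Zaporozhets and Nazarov~\cite{ZN}. The upper bound was proved by S\"oze~\cite{Soze1,Soze2}, who showed that
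\begin{equation}\label{eq:soze}
\E Z_n\leq C\log n
\end{equation}
for all exchangeable coefficients, with an unspecified absolute constant $C$.

This leaves the problem of the \emph{greatest} expected number of real zeros, that is, of the best constant in~\eqref{eq:soze}. To our knowledge it has remained open even for symmetric i.i.d.\ coefficients, and no law exceeding the Logan--Shepp value $1$ has been given. We show that the best constant in the symmetric case is $2$. For the negative zeros we solve the problem without assuming symmetry.

Our use of random times draws in part on the work of Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} on the multidimensional arcsine law. They observed that symmetric exchangeability is preserved when increments are grouped into blocks and reshuffled, and that it also arises when a process is sampled at uniform random times. An expectation which depends on the order of $n$ increments is thereby expressed through exchangeable samples of size $k$, with $n$ entering only through a binomial coefficient.

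We apply similar operations to the iterated partial sums of the coefficients, whose sign changes bound the number of zeros by Descartes' rule. This use of Descartes' rule is due to S\"oze~\cite{Soze2}, who also compared permutations with uniform samples. In $P(-x)$, blocks of two consecutive coefficients have symmetrically exchangeable sums, whatever the distribution. Once these sums are placed at uniform random times, the expected number of sign changes is given by an exact formula $\sum_k h_k/k$, where $h_k$ depends only on a sample of size $k$. The main new ingredient is the sharp inequality $h_k\leq 1/2$. We then show that randomizing the times loses only $O(1)$ sign changes on average.

\subsection{Symmetric coefficients}
The coefficients need not be independent. We use the following two assumptions, named as in~\cite{KVZ}.
\begin{itemize}
\item[$(\text{Ex})$] \textit{Exchangeability:} The law of $(\xi_1,\ldots,\xi_n)$ is invariant under permutations of the coordinates.
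\item[$(\pm\text{Ex})$] \textit{Symmetric exchangeability:} This law is invariant under permutations and under sign changes of any set of coordinates.
\end{itemize}
Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line, and $H_n:=1+\frac12+\ldots+\frac1n$.

\begin{theorem}\label{theo:sym}
If $\xi_1,\ldots,\xi_n$ satisfy $(\pm\text{\rm Ex})$, then
$$
\E Z_n\leq 2\log n+C.
$$
\end{theorem}

The next result shows that this cannot be improved, even for i.i.d.\ coefficients. For $\beta>0$ let
\begin{equation}\label{eq:zeta}
\zeta^{(\beta)}:=\eps\exp(-e^{\beta U}),
\end{equation}
where $\eps$ is uniform on $\{-1,+1\}$, $U$ is uniform on $[0,1]$, and the two are independent.

\begin{theorem}\label{theo:lower}
{\rm (a)} If $\xi_1,\ldots,\xi_n$ are independent copies of $\zeta^{(\beta)}$, then
$$
\liminf_{\beta\to\infty}\E Z_n^+=\liminf_{\beta\to\infty}\E Z_n^-\geq H_n-1.
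$$
{\rm (b)} There is a symmetric distribution, not depending on $n$, such that i.i.d.\ coefficients with this distribution satisfy
$$
\limsup_{n\to\infty}\frac{\E Z_n}{\log n}=2.
$$
\end{theorem}

\begin{corollary}
The supremum of $\E Z_n$ over all symmetric distributions of i.i.d.\ coefficients equals $2\log n+O(1)$.
\end{corollary}

\begin{example}
Fix any $n$ real numbers and use them as coefficients in all $n!$ orders and with all $2^n$ choices of signs. By Theorem~\ref{theo:sym}, the resulting polynomials have on average at most $2\log n+C$ non-zero real roots. Geometrically, the curve $(1,x,\ldots,x^{n-1})$, $0<x<1$, lies in a Weyl chamber of type $B_n$, and reflections produce one copy of it in each chamber. Every hyperplane through the origin meets these copies in at most $\frac12\log n+C$ points on average.
\end{example}

\begin{remark}
The zeros in Theorem~\ref{theo:lower}(a) are produced by records, as explained in Section~\ref{sec:lower}. In the limit $\beta\to\infty$, the number of zeros in $(0,1)$ exhibited there has the generating function $\prod_{j=2}^n\frac{t+2j-1}{2j}$. If $(t+1)(t+3)\ldots(t+2n-1)=\sum_jB(n,j)t^j$, this number is therefore at least $d$ with probability
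$$
\frac{2(B(n,d+1)+B(n,d+3)+\ldots)}{2^nn!}.
$$
This is also the probability that the convex hull of an $n$-step symmetric random walk in general position in $\R^d$ contains the origin; see~\cite{KVZ}.
\end{remark}

\subsection{Coefficients without symmetry}

\begin{theorem}\label{theo:ex}
If $\xi_1,\ldots,\xi_n$ satisfy $(\text{\rm Ex})$, then
\begin{align}
\E Z_n^-&\leq \log n+C,\label{eq:neg}\\
\E Z_n^+&\leq 2\log n+C.\label{eq:pos}
\end{align}
\end{theorem}

Under $(\pm\text{Ex})$ the polynomials $P(x)$ and $P(-x)$ have the same law, so Theorem~\ref{theo:sym} follows from~\eqref{eq:neg}.

\begin{remark}
By Theorem~\ref{theo:lower}(a), the bound~\eqref{eq:neg} is sharp up to the additive constant. We do not determine the best constant in~\eqref{eq:pos}. Thus, for general exchangeable or i.i.d.\ coefficients, our results only place the best asymptotic constant in~\eqref{eq:soze} between $2$ and $3$. We expect it to be $2$.
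\end{remark}

Section~\ref{sec:cube} treats the model with random times. Theorem~\ref{theo:ex} is deduced from it in Section~\ref{sec:proofs}, and Theorem~\ref{theo:lower} is proved in Section~\ref{sec:lower}.

\section{Relation to hyperplane sections of the cube}\label{sec:cube}

\subsection{Random walks with random holding times}
Denote by $\SC(t_1,t_2,\ldots)$ the number of sign changes in a real sequence after its zero terms have been deleted. Given random variables $\eta_1,\ldots,\eta_r$, put
\begin{equation}\label{eq:W}
X_l:=\eta_1+\ldots+\eta_l,\qquad W_j:=\omega_1X_1+\ldots+\omega_jX_j,
\end{equation}
where the $\omega_l$'s are i.i.d.\ standard exponential and independent of the $\eta_l$'s. Let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $[0,1]$ and independent of the $\eta_l$'s.

\begin{theorem}\label{theo:W}
Suppose that $\eta_1,\ldots,\eta_r$ satisfy $(\text{\rm Ex})$ and that a.s.\ no non-empty subfamily has sum zero. For $k\geq2$ let $g_k$ be the continuous conditional density of $\eta_1U_1+\ldots+\eta_kU_k$ given the $\eta_l$'s. Then
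\begin{equation}\label{eq:exact}
\E\SC(W_1,\ldots,W_r)=\sum_{k=2}^r\frac{\E[\,|X_k|\,g_k(0)]}{k}\leq H_r-1.
\end{equation}
If in addition $(\pm\text{\rm Ex})$ holds, then
\begin{equation}\label{eq:half}
\E\SC(W_1,\ldots,W_r)\leq\frac{H_r-1}{2}.
\end{equation}
\end{theorem}

The factor $\frac12$ in~\eqref{eq:half} has a geometric origin. For $a=(a_1,\ldots,a_k)\in(0,\infty)^k$ and a bounded Borel function $F$ on the cube, define
$$
\Phi_a(F):=\frac1{2^k|a|}\int_{[-1,1]^k\cap a^\perp}F(v)\,\dd v,
$$
where $|a|$ is the Euclidean norm and $\dd v$ is the $(k-1)$-dimensional volume.

\begin{theorem}\label{theo:cube}
Let $k\geq2$ and $a\in(0,\infty)^k$, and put $s(v):=a_1\sgn v_1+\ldots+a_k\sgn v_k$. Then
$$
\Phi_a(|s|)\leq\frac12.
$$
\end{theorem}

\begin{example}
For $k=2$ and $a_1\geq a_2$ we have $\Phi_a(|s|)=\frac12(1-a_2/a_1)$. Hence the constant $\frac12$ is best possible.
\end{example}

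\subsection{Proof of Theorem~\ref{theo:W} given Theorem~\ref{theo:cube}}
Let $\omega_0$ be one more independent standard exponential variable and let $\Omega:=\omega_0+\ldots+\omega_r$. The variables $U_{(l)}:=(\omega_0+\ldots+\omega_{l-1})/\Omega$, $1\leq l\leq r$, are distributed as uniform order statistics, and $U_{(r+1)}=1$. The piecewise linear function $t\mapsto\sum_l\eta_l(t-U_{(l)})_+$ takes the value $W_j/\Omega$ at $U_{(j+1)}$. Reshuffling the $\eta_l$'s, we see that it has the same law as
$$
I(t):=\sum_{l=1}^r\eta_l(t-U_l)_+.
$$
Therefore $\SC(W_1,\ldots,W_r)$ is distributed as the number of zeros of $I$ in $(\min_lU_l,1)$. With probability one none of these zeros is a break point.

Condition on the $\eta_l$'s. Say that $t\in(0,1)$ has \emph{active set} $A$ if $U_l<t$ exactly for $l\in A$. For $A\neq\varnothing$, the function $I$ is affine on the set of such $t$, with slope $\eta_A:=\sum_{l\in A}\eta_l\neq0$. Its only possible zero there is
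$$
t_A:=\frac1{\eta_A}\sum_{l\in A}\eta_lU_l.
$$
We thus have to sum, over $A$, the probabilities $p_A$ that $t_A$ lies in $(0,1)$ and has active set $A$. Singletons do not contribute.

Let $\#A=k\geq2$ and fix $i\in A$. Replace $(U_l)_{l\in A}$ by the variables $t=t_A$ and $u_l=1-U_l/t$, $l\in A\setminus\{i\}$. The Jacobian is $t^{k-1}|\eta_A/\eta_i|$. The conditions $0<U_l<t$, $l\in A$, become
$$
u_l\in(0,1)\ \text{ for } l\in A\setminus\{i\},\qquad -\frac1{\eta_i}\sum_{l\in A\setminus\{i\}}\eta_lu_l\in(0,1).
$$
This set has volume $|\eta_i|g_A(0)$, where $g_A$ is the density of $\sum_{l\in A}\eta_lU_l$. Consequently,
$$
p_A=|\eta_A|\,g_A(0)\int_0^1t^{k-1}(1-t)^{r-k}\,\dd t=\frac{|\eta_A|\,g_A(0)}{k\binom rk}.
$$
Taking expectations and summing over $A$ gives the equality in~\eqref{eq:exact}.

The density $g_k$ is log-concave and symmetric about $X_k/2$. It is therefore at least $g_k(0)$ on the interval with endpoints $0$ and $X_k$. Hence $|X_k|g_k(0)\leq1$, which completes the proof of~\eqref{eq:exact}.

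Under $(\pm\text{Ex})$, condition on $a_l:=|\eta_l|$. The signs $\eps_l$ of the $\eta_l$'s are then independent and symmetric, so $(\eps_lU_l)_{l\leq k}$ is uniform on $[-1,1]^k$. On the orthant with signs $\eps_1,\ldots,\eps_k$ we have $s=X_k$, and the part of $[-1,1]^k\cap a^\perp$ in this orthant has volume $|a|g_k(0)$. Thus the conditional expectation of $|X_k|g_k(0)$ equals $\Phi_a(|s|)$, and~\eqref{eq:half} follows from Theorem~\ref{theo:cube}. \qed

\subsection{Proof of Theorem~\ref{theo:cube}}
We shall use Ball's cube slicing theorem.

\begin{theorem}[\cite{Ball}]\label{theo:ball}
Every section of $[-\frac12,\frac12]^k$ by a hyperplane through the origin has $(k-1)$-dimensional volume at most $\sqrt2$.
\end{theorem}

The quantity $\Phi_a(|s|)$ does not change when $a$ is rescaled or permuted. So let $a_1=1\geq a_i$ for all $i$, and put $\tau^2:=a_2^2+\ldots+a_k^2$ and $\Phi:=\Phi_a$. Let $V=(V_1,\ldots,V_k)$ be uniform on $[-1,1]^k$. For a proper subset $B$ of $\{1,\ldots,k\}$ let $\gamma_B$ be the density of $\sum_{l\notin B}a_lV_l$. It is even and non-increasing on $[0,\infty)$. If $F$ depends only on the coordinates in $B$, then solving the equation of $a^\perp$ for a coordinate outside $B$ yields
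\begin{equation}\label{eq:Phi}
\Phi(F)=\E\Big[F(V)\,\gamma_B\Big(\sum_{l\in B}a_lV_l\Big)\Big].
\end{equation}
Put $f_i(v):=\sgn v_i-v_i$. On $a^\perp$ we have $s=\sum_ia_if_i$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\Phi(|s|)^2\leq\Phi(1)\sum_{i,j}a_ia_j\Phi(f_if_j).
\end{equation}

\vspace*{2mm}\noindent
\textbf{Off-diagonal terms.} We claim that $\Phi(f_if_j)\leq0$ for $i\neq j$. If $k=2$, this holds because $v_1$ and $v_2$ have opposite signs on $a^\perp$. If $k\geq3$, write $\gamma:=\gamma_{\{i,j\}}$ and average~\eqref{eq:Phi} over the signs of $V_i$ and $V_j$:
$$
\Phi(f_if_j)=\frac12\E\big[(1-U_1)(1-U_2)\big(\gamma(a_iU_1+a_jU_2)-\gamma(a_iU_1-a_jU_2)\big)\big]\leq0.
$$

\vspace*{2mm}\noindent
\textbf{Diagonal terms with $i\geq2$.} We claim that $\Phi(f_i^2)\leq\frac12\Phi(1)$. Now write $\gamma:=\gamma_{\{i\}}$ and $Y':=\sum_{l\neq1,i}a_lV_l$. For $0\leq y<1$,
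$$
\gamma(0)\geq\gamma(y)=\frac12\P[|Y'-y|<1]\geq\frac12\P[0\leq Y'<1]\geq\frac12\gamma(0).
$$
The function $\varphi(u):=(1-u)^2-\frac12$ has integral $-\frac16$ over $[0,1]$. It is at most $\frac12$ there and is negative for $u\geq\frac13$. Hence the integral $\kappa$ of its positive part is at most $\frac16$. By~\eqref{eq:Phi},
$$
\Phi(f_i^2)-\frac12\Phi(1)=\int_0^1\varphi(u)\gamma(a_iu)\,\dd u\leq\gamma(0)\Big(\kappa-\frac12\Big(\kappa+\frac16\Big)\Big)\leq0.
$$

\vspace*{2mm}\noindent
\textbf{The largest coordinate.} Let $Y:=a_2V_2+\ldots+a_kV_k$. Solving the equation of $a^\perp$ for $v_1$ gives
$$
p:=2\Phi(1)=\P[|Y|<1],\qquad q:=2\Phi(f_1^2)=\E(1-|Y|)_+^2.
$$
By~\eqref{eq:CS} and the two claims,
\begin{equation}\label{eq:pq}
4\Phi(|s|)^2\leq pq+\frac{\tau^2p^2}2.
\end{equation}
Theorem~\ref{theo:ball} shows that $p^2\leq2/(1+\tau^2)$. Applied to $(a_2,\ldots,a_k)$, it shows that the density of $|Y|$ is at most $1/x$, where $x:=\tau/\sqrt2$; for $k=2$ this is immediate. Hence
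$$
q\leq\frac1x\int_0^{\min(x,1)}(1-y)^2\,\dd y.
$$
If $\tau\leq1$, we use $p\leq1$. The right-hand side of~\eqref{eq:pq} is then at most $1-x+\frac43x^2$, which is less than $1$ because $x<\frac34$. If $\tau\geq1$, then $2\sqrt{1+\tau^2}\leq3\tau$, and the right-hand side of~\eqref{eq:pq} is at most
$$
\frac{2}{3\tau\sqrt{1+\tau^2}}+\frac{\tau^2}{1+\tau^2}\leq1.
$$
In both cases $\Phi(|s|)\leq\frac12$. \qed

\section{Proofs by reduction to random holding times}\label{sec:proofs}

\subsection{From zeros to sign changes}\label{subsec:descartes}
Our tool for controlling individual sign changes is S\"oze's anti-concentration inequality.

\begin{theorem}[\cite{Soze2}]\label{theo:anti}
Let $k\geq2$, let $w_1,\ldots,w_k\in\R$ satisfy $\sum_iw_i=0$ and $\sum_iw_i^2=1$, and let $\pi$ be a uniform random permutation of $\{1,\ldots,k\}$. Then, for all $x\in\R$,
$$
\P\Big[\Big|\sum_{i=1}^kw_i\pi(i)-x\Big|\leq1\Big]\leq\frac Cke^{-c|x|/k}.
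$$
\end{theorem}

The following lemma is a variant of the reduction in the same paper.

\begin{lemma}\label{lem:descartes}
Let $Q(x)=\sum_{i=1}^nq_ix^{i-1}$ be a non-zero real polynomial, and put $t_k:=\sum_{i=1}^k(k-i+\frac12)q_i$. Then $Q$ has at most $\SC(t_1,\ldots,t_n)+3$ zeros in $(0,1]$.
\end{lemma}

\begin{proof}
With $q_i:=0$ for $i>n$ we have
$$
\frac{(1+x)Q(x)}{2(1-x)^2}=\sum_{k\geq1}t_kx^{k-1},\quad |x|<1.
$$
For $k\geq n$ the sequence $t_k$ is affine in $k$, so the whole sequence has at most $\SC(t_1,\ldots,t_n)+1$ sign changes. By Descartes' rule for power series~\cite[Part V, Chapter 1]{PS}, this bounds the number of positive zeros inside the interval of convergence. If $Q$ has at most a simple zero at $1$, we are done. Otherwise the series is a polynomial, and the rule also covers its zero at $1$, whose multiplicity is two less than for $Q$.
\end{proof}

Reversing the order of the coefficients preserves the law of $P$ and inverts its non-zero roots. Hence~\eqref{eq:neg} and~\eqref{eq:pos} will follow from
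\begin{align}
\E\SC(t_1,\ldots,t_n)&\leq\tfrac12\log n+C&&\text{for } q_i=(-1)^{i-1}\xi_i,\label{eq:goalneg}\\
\E\SC(t_1,\ldots,t_n)&\leq\log n+C&&\text{for } q_i=\xi_i.\label{eq:goalpos}
\end{align}
By $(\text{Ex})$ we may assume that $(\xi_1,\ldots,\xi_n)$ is a uniform random permutation of deterministic numbers $x_1,\ldots,x_n$. A sufficiently small perturbation of these numbers does not decrease the number of sign changes for any permutation. So we may take them linearly independent over the rationals. Choose $\mu$ such that $x_1,\ldots,x_n,\mu$ are still independent over the rationals and at least $\lfloor n/2\rfloor$ of the $x_i$'s lie on each side of $\mu$. Put
$$
y_i:=\xi_i-\mu,\qquad D(\lambda):=\E\min(1,y_1^2/\lambda^2),\quad\lambda>0.
$$

In both cases we shall write $t_k=\frac12(T_{k-1}+T_k)$ for a sequence such that $T_k\neq0$ and $S_k:=T_k-T_{k-1}\neq0$ for $k\geq1$. The $t_k$'s are values of the piecewise linear interpolation of this sequence. Therefore
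\begin{equation}\label{eq:tT}
\SC(t_1,\ldots,t_n)\leq\SC(T_0,\ldots,T_n).
\end{equation}
Introduce the events
$$
\Gamma_k:=\{T_{k-1}T_k<0\},\qquad F(a,b):=\{S_a,\ldots,S_b\text{ do not all have the same sign}\}.
$$
On $\Gamma_k$ we have $|T_k|\leq|S_k|$. At two consecutive sign changes of $(T_k)$ the increments $S_k$ have opposite signs. Thus $F(k,b)$ occurs at every sign change $k\in(a,b]$ except possibly the last one, and
\begin{equation}\label{eq:window}
\SC(T_a,\ldots,T_b)\leq\ind_{\{T_aT_b<0\}}+2\sum_{k=a+1}^b\ind_{\Gamma_k\cap F(k,b)},\quad 1\leq a<b\leq n.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:ex}: negative zeros}\label{subsec:neg}
Define
$$
A_k:=\sum_{i=1}^k(-1)^{i-1}y_i,\qquad S_k:=A_k+\frac\mu2,\qquad T_k:=\frac\mu4+S_1+\ldots+S_k,
$$
so that
\begin{equation}\label{eq:T}
T_k=\sum_{i=1}^k(-1)^{i-1}(k+1-i)y_i+\frac{2k+1}4\mu.
\end{equation}
Since $\sum_{i=1}^k(-1)^{i-1}(k-i+\frac12)=k/2$, we indeed have $t_k=\frac12(T_{k-1}+T_k)$. Let
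$$
\sigma_k^2:=y_1^2+\ldots+y_k^2,\qquad K_0:=1/D(|\mu|)\geq1.
$$

Group the coefficients into blocks of length two:
$$
\eta_l:=\xi_{2l-1}-\xi_{2l},\quad 1\leq l\leq r:=\lfloor n/2\rfloor.
$$
Permuting the blocks permutes the $\eta_l$'s, and swapping the two members of a block changes the sign of one $\eta_l$. Hence $\eta_1,\ldots,\eta_r$ satisfy $(\pm\text{Ex})$. Define $X_l=A_{2l}$ and $W_j$ by~\eqref{eq:W}. Swaps inside the blocks with $2l\leq k$ preserve $\sigma_k$, and $\sum_{2l\leq k}\eta_l^2\leq2\sigma_k^2$. Averaging over these swaps gives
\begin{equation}\label{eq:moments}
\E(X_l/\sigma_k)^2\leq2\quad(2l\leq k),\qquad \E(A_k/\sigma_k)^4\leq C.
\end{equation}

Let $\cG_k$ be the $\sigma$-field generated by the two unordered sets $\{y_i\colon i\leq k\text{ odd}\}$ and $\{y_i\colon i\leq k\text{ even}\}$, together with $y_{k+1},\ldots,y_n$. The variables $\sigma_k,S_k,S_{k+1},\ldots,S_n$ are $\cG_k$-measurable. In particular, $F(k,b)\in\cG_k$.

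\begin{lemma}\label{lem:local}
Let $4\leq k\leq n$, $\delta\geq1/k$ and $F\in\cG_k$. Then
\begin{align}
\P[|T_k|\leq\delta k\sigma_k]&\leq C\delta,\label{eq:small}\\
\P[\Gamma_k\cap F]&\leq\frac Ck\min\Big(\P[F],\frac k{K_0}\Big)^{1/2}+Ce^{-ck}.\label{eq:cross}
\end{align}
\end{lemma}

\begin{proof}
Let $G\in\cG_k$ be the event that, in each of the two unordered sets, at least a quarter of the elements are positive and at least a quarter are negative. Each sign has frequency at least $\frac13$ among $y_1,\ldots,y_n$. Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} therefore gives $\P[G^c]\leq Ce^{-ck}$.

Suppose that $G$ occurs, and consider one of the two sets, with $m$ elements and mean $\bar y$. The elements whose sign is opposite to that of $\bar y$ show that $\sum(y_i-\bar y)^2\geq m\bar y^2/4$. Hence $\sum y_i^2\leq5\sum(y_i-\bar y)^2$. So for at least one of the sets the centered sum of squares lies between $\sigma_k^2/10$ and $\sigma_k^2$.

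Given $\cG_k$, the two sets are ordered uniformly and independently. By~\eqref{eq:T}, $T_k=M_k-2Y_1+2Y_2$, where $M_k:=\E[T_k\mid\cG_k]$ and $Y_1,Y_2$ are conditionally independent sums of the form $\sum w_i\pi(i)$, built from the centered elements of the two sets. Their conditional second moments are at most $k^2\sigma_k^2$. Apply Theorem~\ref{theo:anti} to the set with the larger centered sum of squares. Then average over the other set, using
$$
e^{-c|u+v|}\leq C(1+|u|)^{-2}(1+|v|)^2.
$$
We obtain that on $G$, for all $x\in\R$,
\begin{equation}\label{eq:local}
\P[|T_k-x|\leq\sigma_k\mid\cG_k]\leq\frac Ck\Big(1+\frac{|x-M_k|}{k\sigma_k}\Big)^{-2}.
\end{equation}
Covering $[-\delta k\sigma_k,\delta k\sigma_k]$ by intervals of length $2\sigma_k$ proves~\eqref{eq:small}.

Put $R:=1+|A_k|/\sigma_k$ and $\rho:=|\mu|/\sigma_k$, so that $|S_k|\leq(R+\rho/2)\sigma_k$. The average of $k+1-i$ over the odd, or over the even, indices $i\leq k$ differs from $(k+1)/2$ by at most $\frac12$. Therefore
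$$
\Big|M_k-\frac{2k+1}4\mu\Big|\leq\frac{k+1}2|A_k|+\frac{\sqrt k}2\sigma_k\leq kR\sigma_k.
$$
Now cover $[-|S_k|,|S_k|]$ and use~\eqref{eq:local}. If $\rho\leq16R$, we get $\P[\Gamma_k\mid\cG_k]\leq CR/k$. If $\rho>16R$, then $|x-M_k|\geq k\rho\sigma_k/4$ whenever $|x|\leq|S_k|$, and we get $\P[\Gamma_k\mid\cG_k]\leq C/(k\rho)$. In both cases, on $G$,
$$
\P[\Gamma_k\mid\cG_k]\leq\frac CkR^2\min(1,\sigma_k/|\mu|).
$$
Multiply by $\ind_F$ and take expectations. The Cauchy--Schwarz inequality, \eqref{eq:moments} and the bound $\E\min(1,\sigma_k^2/\mu^2)\leq kD(|\mu|)=k/K_0$ give~\eqref{eq:cross}.
\end{proof}

The next lemma compares deterministic and random holding times.

\begin{lemma}\label{lem:compare}
If $k=2j$ and $8K_0\leq k\leq n$, then $\P[T_kW_j\leq0]\leq C(K_0/k)^{1/3}$.
\end{lemma}

\begin{proof}
Put $\delta:=(K_0/k)^{1/3}\in[k^{-1/3},\frac12]$. By~\eqref{eq:T},
$$
T_k-2W_j=2\sum_{l=1}^j(1-\omega_l)X_l+\sum_{l=1}^jy_{2l}+\frac{2k+1}4\mu.
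$$
By~\eqref{eq:moments} and Chebyshev's inequality, $|\sum_l(1-\omega_l)X_l|>\delta k\sigma_k$ has probability at most $1/(\delta^2k)\leq\delta$. Next, $|\sum_ly_{2l}|\leq\sqrt k\sigma_k\leq\delta k\sigma_k$.

To handle $\mu$, note that $\sum_{i\leq k}\min(1,y_i^2/\mu^2)$ has mean $\delta^{-3}$. Its terms lie in $[0,1]$ and are non-positively correlated, so its variance is at most $\delta^{-3}$. If $|\mu|>\delta\sigma_k$, this sum is less than $\delta^{-2}\leq\frac12\delta^{-3}$. Hence $\P[|\mu|>\delta\sigma_k]\leq4\delta^3$.

Thus $|T_k-2W_j|\leq4\delta k\sigma_k$ outside an event of probability at most $C\delta$. Since $T_kW_j\leq0$ implies $|T_k|\leq|T_k-2W_j|$, the claim follows from~\eqref{eq:small}.
\end{proof}

To exclude repeated sign changes in a short window we reshuffle longer blocks. The second half of the following proof is the argument used by Peres~\cite{Peres} for weighted majority functions.

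\begin{lemma}\label{lem:blocks}
If $h$ is even, $j\geq1$ and $(j+1)h\leq n/8$, then $\P[F(jh,(j+1)h)]\leq8/\sqrt{j+1}$.
\end{lemma}

\begin{proof}
Put $a:=jh$ and $b:=(j+1)h$. On $F(a,b)$ let $\theta\in(a,b]$ be the first time at which $S_\theta S_a<0$, and condition on $\xi_1,\ldots,\xi_\theta$. If $\theta$ is even, then $S_b-S_\theta$ is symmetric, so $S_b$ has the sign of $S_\theta$ with probability at least $\frac12$. If $\theta$ is odd, the next increment has the sign of $S_\theta$ with probability at least $(\lfloor n/2\rfloor-n/8)/n\geq\frac14$, and we can argue in the same way from time $\theta+1$. Hence
$$
\P[F(a,b)]\leq8\P[S_aS_b<0].
$$

The block sums $\Delta_i:=A_{ih}-A_{(i-1)h}$, $1\leq i\leq j+1$, satisfy $(\pm\text{Ex})$, and $S_b=\mu/2+\sum_i\Delta_i$. Averaging over the sign of $\Delta_i$ gives
$$
\E[\sgn S_b\,\sgn\Delta_i]=\P[|S_b-\Delta_i|<|\Delta_i|].
$$
This does not depend on $i$, and for $i=j+1$ it is at least $\P[S_aS_b<0]$. Therefore $(j+1)\P[S_aS_b<0]\leq\E|\sum_i\sgn\Delta_i|\leq\sqrt{j+1}$.
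\end{proof}

\begin{proof}[Proof of~\eqref{eq:goalneg}]
Let $\mathcal K$ be the set of powers of two in $[8K_0,n/16]$. An index $k\leq n$ lying in none of the intervals $(K,2K]$, $K\in\mathcal K$, satisfies $k\leq16K_0$ or $k>n/16$. By~\eqref{eq:cross}, the sum of $\P[\Gamma_k]$ over these indices is at most
$$
C+\sum_{k\leq16K_0}\frac C{\sqrt{kK_0}}+\sum_{n/16<k\leq n}\frac Ck\leq C.
$$

For $K\in\mathcal K$ let $m=m(K)$ be the largest power of two not exceeding $(K/K_0)^{1/6}$. Divide $[K,2K]$ into $m$ windows $[a,b]$ of even length $h:=K/m$, and apply~\eqref{eq:window} to each window. We have $F(k,b)\subset F(a,b)$ and, by Lemma~\ref{lem:blocks}, $\P[F(a,b)]\leq8/\sqrt m$. By~\eqref{eq:cross}, the sums in~\eqref{eq:window} over all $m$ windows have total expectation at most $Cm^{-1/4}$. Lemma~\ref{lem:compare} gives
$$
\P[T_aT_b<0]\leq\P[W_{a/2}W_{b/2}<0]+Cm^{-2}.
$$
The indicators of the events $\{W_{a/2}W_{b/2}<0\}$, summed over all windows and all $K$, do not exceed $\SC(W_1,\ldots,W_r)$. Altogether,
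\begin{equation}\label{eq:assemble}
\E\SC(T_0,\ldots,T_n)\leq\E\SC(W_1,\ldots,W_r)+C+C\sum_{K\in\mathcal K}m(K)^{-1/4}.
\end{equation}
The last sum is at most $C\sum_{K\in\mathcal K}(K_0/K)^{1/24}\leq C$. Now~\eqref{eq:tT} and~\eqref{eq:half} yield~\eqref{eq:goalneg}. This proves~\eqref{eq:neg} and Theorem~\ref{theo:sym}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:ex}: positive zeros}
We follow the same scheme, this time with
$$
S_k:=\xi_1+\ldots+\xi_k,\qquad T_k:=S_1+\ldots+S_k,\qquad\sigma_k^2:=\sum_{i=1}^k(\xi_i-S_k/k)^2.
$$
Define $W_k$ by~\eqref{eq:W} with $\eta_l:=\xi_l$ and $r:=n$. Let $\cG_k$ be generated by the unordered set $\{\xi_1,\ldots,\xi_k\}$ and by $\xi_{k+1},\ldots,\xi_n$. Again $F(k,b)\in\cG_k$.

\begin{lemma}\label{lem:localpos}
For $2\leq k\leq n$ we have $\P[\Gamma_k\mid\cG_k]\leq C/k$ and $\P[T_kW_k\leq0]\leq Ck^{-1/3}$.
\end{lemma}

\begin{proof}
We first show that, for $\delta\geq1/k$,
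\begin{equation}\label{eq:smallpos}
\P\big[|T_k|\leq\delta k(|S_k|+\sigma_k)\mid\cG_k\big]\leq C\delta.
\end{equation}
We may assume that $\delta\leq\frac18$. Given $\cG_k$, Theorem~\ref{theo:anti} applies to $(T_k-\frac{k+1}2S_k)/\sigma_k$. Put $\rho:=|S_k|/\sigma_k$. If $\rho\leq1$, then~\eqref{eq:smallpos} follows by covering. If $\rho>1$, the interval in~\eqref{eq:smallpos} is at distance at least $k\rho\sigma_k/4$ from $\frac{k+1}2S_k$. Its conditional probability is then at most $C\delta\rho e^{-c\rho}\leq C\delta$.

The first claim is the case $\delta=1/k$. For the second, note that
$$
\E[(T_k-W_k)^2\mid\cG_k]=\sum_{l=1}^k\E[S_l^2\mid\cG_k]\leq k(S_k^2+\sigma_k^2),
$$
and combine Chebyshev's inequality with~\eqref{eq:smallpos} for $\delta=k^{-1/3}$.
\end{proof}

Without symmetry, Lemma~\ref{lem:blocks} is replaced by a bound on average over the windows. We use the Kolmogorov--Rogozin inequality in the form given by Esseen~\cite{Esseen}. For independent symmetric signs $\eps_i$, real $a_i$ and $\lambda>0$, it states that
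\begin{equation}\label{eq:esseen}
\sup_x\P\Big[\Big|\sum_i\eps_ia_i-x\Big|\leq\lambda\Big]\leq C\Big(\sum_i\min(1,a_i^2/\lambda^2)\Big)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:blockspos}
If $m,h$ are positive integers with $2mh\leq n/8$, then
$$
\sum_{j=m}^{2m-1}\P[F(jh,(j+1)h)]\leq Cm^{3/4}.
$$
\end{lemma}

\begin{proof}
The function $D$ decreases continuously from $1$ to $0$, so we can choose $\lambda$ with $hD(\lambda)=m^{-1/2}$. Put $y_i':=y_i\ind_{\{|y_i|\leq\lambda\}}$ and $v:=\mu+\E y_1'$. Call the $j$-th window \emph{regular} if
$$
|S_{jh+i}-S_{jh}-iv|\leq\lambda\quad\text{for all }0\leq i\leq h.
$$
The sequence $(n-i)^{-1}\sum_{l\leq i}(y_l'-\E y_1')$, $i\leq h$, is a martingale. By exchangeability and the maximal inequality, a given window is irregular with probability at most
$$
h\P[|y_1|>\lambda]+4h\lambda^{-2}\E(y_1')^2\leq4m^{-1/2}.
$$
So the expected number of irregular windows is at most $4\sqrt m$.

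Suppose first that $h|v|>3\lambda$, say with $v>0$. A regular window in which $(S_k)$ changes sign ends above $-2\lambda$. Each further regular window raises the walk by more than $2\lambda$ and never takes it more than $\lambda$ below its initial value in that window. Hence a run of consecutive regular windows contains at most three windows with a sign change. The sum in the lemma is then at most $C\sqrt m$.

Suppose now that $h|v|\leq3\lambda$. A sign change in a regular window starting at $k=jh$ forces $|S_k|\leq4\lambda$. Condition on the unordered pairs $\{y_i,y_{k+i}\}$, $i\leq k$. By~\eqref{eq:esseen}, the conditional probability of $|S_k|\leq4\lambda$ is at most $CY^{-1/2}$, where
$$
Y:=\sum_{i=1}^k\phi_i,\qquad\phi_i:=\min\big(1,(y_i-y_{k+i})^2/\lambda^2\big).
$$
Given $y_i$, the variable $y_{k+i}$ has the opposite sign with probability at least $\frac13$. Thus $\E Y\geq kD(\lambda)/3\geq\sqrt m/3$. For $i\neq l$,
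$$
\E[\phi_i\phi_l]\leq\frac{n(n-1)}{(n-2)(n-3)}(\E\phi_1)^2,
$$
so $\Var Y\leq\E Y+C(\E Y)^2/n\leq C\E Y$. By Chebyshev's inequality,
$$
\P[|S_k|\leq4\lambda]\leq\P[Y<\tfrac12\E Y]+C(\E Y)^{-1/2}\leq Cm^{-1/4}.
$$
Summing over $j$ and adding the irregular windows completes the proof.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:goalpos}]
Use the windows of Section~\ref{subsec:neg} with $K_0:=1$. By Lemma~\ref{lem:localpos}, the indices outside the windows contribute at most $C$. For each $K\in\mathcal K$, Lemmas~\ref{lem:localpos} and~\ref{lem:blockspos} bound the total expectation of the sums in~\eqref{eq:window} by $C(h/K)m^{3/4}=Cm^{-1/4}$. Also, $\P[T_aT_b<0]\leq\P[W_aW_b<0]+Cm^{-2}$. Hence~\eqref{eq:assemble} holds again, and~\eqref{eq:goalpos} follows from~\eqref{eq:tT} and~\eqref{eq:exact}.
\end{proof}

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}
We locate zeros by finding points at which a single term of the polynomial dominates. This is the Newton polygon mechanism used for heavy-tailed coefficients in~\cite{KZ,Soze1}. The law~\eqref{eq:zeta} is chosen so that every record of $|\xi_1|,\ldots,|\xi_n|$, read from either end, dominates somewhere.

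For a polynomial $Q$ let $Z^*(Q)$ be the number of points of $(0,\infty)$ at which $Q$ changes sign. This is a lower semicontinuous function of the coefficients, and $Z^*(P)\leq Z_n^+$.

\begin{lemma}\label{lem:records}
Let $0\leq i_1<\ldots<i_m<n$ be integers and let $Q_\beta(x):=\sum_{j=1}^m\zeta_j^{(\beta)}x^{i_j}$, with independent coefficients distributed as in~\eqref{eq:zeta}. Then
$$
\liminf_{\beta\to\infty}\E Z^*(Q_\beta)\geq H_m-1.
$$
\end{lemma}

\begin{proof}
Write $\zeta_j^{(\beta)}=\eps_j\exp(-e^{\beta U_j})$ and put $U_0:=1$. Call $j\geq1$ a \emph{record} if $U_j<\min_{l<j}U_l$. For a record $j$ let $u_j$ be the midpoint between $U_j$ and $\min_{l<j}U_l$, and put $z_j:=\exp(-e^{\beta u_j})$. These points lie in $(0,1)$ and increase with $j$.

At $x=z_j$, the logarithm of the absolute ratio of the $l$-th term of $Q_\beta$ to the $j$-th term is
$$
e^{\beta U_j}-e^{\beta U_l}-(i_l-i_j)e^{\beta u_j}.
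$$
For $l>j$ this is at most $e^{\beta U_j}-e^{\beta u_j}$. For $l<j$ it is at most $(n+1)e^{\beta u_j}-e^{\beta U_l}$. Both bounds tend to $-\infty$ as $\beta\to\infty$. So, for all sufficiently large $\beta$, the sign of $Q_\beta(z_j)$ is $\eps_j$ for every record $j$. Then $Q_\beta$ changes sign between the points corresponding to any two consecutive records with different signs.

The index $j$ is a record with probability $1/j$, and the signs are independent of the records. The expected number of sign changes found in $(0,1)$ is therefore $\frac12(H_m-1)$. The reversed polynomial gives the same number in $(1,\infty)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Part (a) is the case $m=n$ of Lemma~\ref{lem:records}, since $Z_n^+$ and $Z_n^-$ have the same law.

For part (b) we construct symmetric laws $\nu_j$ and integers $n_j$ by induction. Let $\nu_0$ be any symmetric law and let $n_0:=2$. Given $\nu_{j-1}$ and $n_{j-1}$, put $p_j:=2^{-j}n_{j-1}^{-2}$ and
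$$
\nu_j:=(1-p_j)\nu_{j-1}+p_j\,\mathrm{Law}(L\zeta^{(\beta)}),
$$
with $L$ and $\beta$ to be chosen. Let $P$ have $n$ independent coefficients with law $\nu_j$. As $L\to\infty$, the polynomial $P/L$ converges in law to a polynomial as in Lemma~\ref{lem:records}, in which each exponent is present independently with probability $p_j$. By lower semicontinuity and that lemma,
$$
\liminf_{\beta\to\infty}\liminf_{L\to\infty}\E Z_n^+\geq\E H_M-1,
$$
where $M$ is binomial with parameters $n$ and $p_j$, and $H_0:=0$. The right-hand side is asymptotic to $\log n$ as $n\to\infty$. We can therefore choose $n_j>n_{j-1}$, then $\beta$, and then $L$, so that
$$
\E Z_{n_j}\geq(2-1/j)\log n_j\quad\text{under }\nu_j.
$$

The laws $\nu_j$ converge in total variation to a symmetric law $\nu$, whose distance from $\nu_j$ is at most $\sum_{i>j}p_i\leq n_j^{-2}$. Hence $n_j$ independent coefficients with law $\nu$ can be coupled with coefficients with law $\nu_j$ so that they all agree with probability at least $1-1/n_j$. Since $Z_{n_j}\leq n_j$, we get $\E Z_{n_j}\geq(2-1/j)\log n_j-1$ under $\nu$, for every $j$. Together with Theorem~\ref{theo:sym}, this proves (b).
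\end{proof}

\end{document}
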